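# Three crossings suffice: a short proof of Klarreich's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Gromov boundary of the curve complex is the space of minimal filling laminations, and that convergence to the boundary is coarse Hausdorff convergence. The proof rests on one elementary estimate about two geodesic arcs that cross three times. It treats closed and punctured surfaces together. It uses no Teichmüller theory, train tracks, transverse measures, or unicorn or bicorn paths.

## 1. Introduction

Let $S$ be a connected oriented surface of genus $g$ with $m$ punctures, where $3g-3+m\ge 2$. In particular $\chi(S)\le -2$. Fix a complete hyperbolic metric of finite area on $S$.

A *curve* is a simple closed geodesic. The *curve graph* $\mathcal C$ has the curves as vertices, with an edge between disjoint curves. Write $d$ for its metric, fix a base curve $p$, and set
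$$(a,b)_c=\tfrac12\big(d(a,c)+d(b,c)-d(a,b)\big).$$
A sequence of curves $(a_n)$ is *admissible* if $(a_j,a_n)_p\to\infty$ as $j,n\to\infty$. Two admissible sequences are *equivalent* if $(a_n,b_n)_p\to\infty$. Neither notion depends on $p$. The graph $\mathcal C$ is hyperbolic [MM], and its Gromov boundary $\partial\mathcal C$ is the set of equivalence classes. The curve complex with Euclidean simplices is quasi-isometric to $\mathcal C$, so it has the same admissible sequences of curves and the same boundary.

Geodesics, or pieces of geodesics, *cross* where they meet transversally at interior points. A *lamination* is a nonempty compact union of disjoint simple complete geodesics, called its leaves. It is *minimal* if every half-leaf is dense in it. Let $\mathcal B$ be the set of minimal laminations that cross every curve. These have no closed leaves.

For laminations $\mu_n$ and $\lambda$, write $\mu_n\rightsquigarrow\lambda$ if every Hausdorff accumulation point of $(\mu_n)$ contains $\lambda$. In the *coarse Hausdorff topology*, a set $A\subset\mathcal B$ is closed if $\lambda_n\in A$ and $\lambda_n\rightsquigarrow\lambda\in\mathcal B$ imply $\lambda\in A$.

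**Theorem** (Klarreich [K], in the form stated by Hamenstädt [H]).

1. *There is a homeomorphism $\Lambda:\mathcal B\to\partial\mathcal C$, equivariant under the extended mapping class group.*
2. *For $\lambda\in\mathcal B$, a sequence of curves $(a_n)$ is admissible and represents $\Lambda(\lambda)$ if and only if $a_n\rightsquigarrow\lambda$.*

### Previous proofs

Klarreich's proof uses Teichmüller geometry. Hamenstädt's uses train track splitting sequences, measured laminations, and Bowditch's description of quasigeodesics by intersection numbers.

The simplest proof I know of is Pho-On's [P1]. For punctured surfaces he passes to the arc and curve graph and extends the unicorn paths of Hensel, Przytycki and Webb [HPW] to infinite paths, guided by rays asymptotic to a lamination. Closed surfaces require a further argument. Infinite versions of the bicorn paths of Przytycki and Sisto [PS] are developed in Pho-On's thesis [P2] and, for the graph of nonseparating curves, by Rasmussen [R].

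### What is new

The contribution is a simpler proof of the same theorem. All path constructions are replaced by one statement, proved from scratch in Section 3.

**Three-crossing estimate.** *There is an absolute constant $D$ with the following property. Suppose that curves $a,b$ have subarcs $\alpha,\beta$ that cross at least three times, and that a curve $c$ can be isotoped off $\alpha\cup\beta$. Then $(a,b)_c\le D$.*

A bicorn uses two crossings. Using three has several advantages.

- Three crossings cannot occur inside a once-punctured disc, so punctures need no separate theory.
- Two arcs meeting in three points have Euler characteristic $-1$, so they never fill $S$.
- Two of any three crossings have the same direction, so a leaf can be closed up to a nearby closed geodesic.

Compared with [P1], we do not need the arc graph, finite or infinite surgery paths, their subpath property, asymptotic rays, or the structure theory of non-filling laminations. There is no separate closed case. We prove part 2 directly, and continuity of both $\Lambda$ and $\Lambda^{-1}$ then follows in a few lines. Hyperbolicity, which the statement presupposes, is used only for the general properties of $\partial\mathcal C$.

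Several ideas are borrowed. Lemma 2 adapts [PS, Lemma 2.6]. The bisection argument after it is the one behind the "guessing geodesics" criterion of [MS] and [B]. Lemma 3 is the argument of Kobayashi [Ko] and Luo (see [MM]), in a Hausdorff form as in [P1]. Propositions 5 and 6 follow the pattern of Pho-On's injectivity and surjectivity arguments.

## 2. Background

A *segment* is a compact piece of a leaf of a lamination, parametrized by arc length. It may run several times around a closed leaf. An *arc* is an embedded segment. Crossings, embeddedness, and disjointness from a given compact set all persist under $C^1$-small changes of segments.

We use the following standard facts. For laminations see [CEG, Chapter 4] and [CB].

**Limits.** The laminations form a compact space in the Hausdorff metric. The extended mapping class group acts on this space by homeomorphisms preserving inclusion. Every lamination contains a minimal one. If $\mu_n\to\mu$ in the Hausdorff metric and $x_n\in\mu_n$ converge to $x$, then the leaf directions at $x_n$ converge to the leaf direction of $\mu$ at $x$. This has two immediate consequences.

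**(F1)** If $\mu_n\rightsquigarrow\nu$, then every segment of $\nu$ is a $C^1$ limit of segments of $\mu_n$.

**(F2)** If an arc crosses a minimal lamination $\nu$, then every half-leaf of $\nu$ crosses that arc infinitely often.

**Filling.** The complementary regions of $\lambda\in\mathcal B$ are finite-sided ideal polygons, possibly once punctured. This implies:

**(F3)** A lamination that does not cross $\lambda\in\mathcal B$ contains $\lambda$.

Indeed, take one of its leaves. Either it is a leaf of $\lambda$, or it lies in a complementary region. In the second case it cannot run out to a puncture, so it runs to an ideal vertex and is asymptotic to a half-leaf of $\lambda$. In both cases its closure contains $\lambda$.

**(F4)** If $d(a,b)\ge3$, then every lamination crosses $a$ or $b$.

Indeed, $a$ and $b$ cross, and they cut $S$ into discs and once-punctured discs. A leaf crossing neither would lie in one of these regions. But a lift of such a region to $\mathbb H^2$ accumulates on at most one point at infinity, so it contains no complete geodesic.

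**Curves.** Closed geodesics that cross cannot be homotoped apart. Only finitely many curves have length below a given bound. The geometric intersection number satisfies $d(a,b)\le 2i(a,b)+1$ [MM, Lemma 2.1].

**The boundary** ([BH, III.H.3], [V, §5]). The Gromov product extends to $\mathcal C\cup\partial\mathcal C$ so that, for some $\delta$,
$$(x,z)_p\ge\min\{(x,y)_p,(y,z)_p\}-\delta. \tag{1}$$
The boundary is metrizable, and $\xi_n\to\xi$ in it if and only if $(\xi_n,\xi)_p\to\infty$. A sequence of curves $(a_n)$ is admissible and represents $\xi$ if and only if $(a_n,\xi)_p\to\infty$.

## 3. The three-crossing estimate

A *clasp* is a union $X=\alpha\cup\beta$ of two arcs that meet in exactly three points, all of them crossings. It is a connected graph with $\chi(X)=1+1-3=-1$. Any two arcs that cross at least three times can be shortened to form a clasp.

A *rim* of $X$ is a curve isotopic to a boundary component of a regular neighbourhood of $X$. A rim can be isotoped off $X$. Any curve that can be isotoped off $X$ is at distance at most $1$ from every rim.

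**Lemma 1.** *Every clasp has a rim.*

*Proof.* Suppose not. Then every boundary component of a regular neighbourhood $N$ of $X=\alpha\cup\beta$ bounds a disc or a once-punctured disc. If none of these contains $X$, then $S$ is obtained by gluing them to $N$. This gives $\chi(S)\ge\chi(N)=-1$, which is false.

So one of them contains $X$. Hence $X$ lifts homeomorphically to $\mathbb H^2$ or to a cusp cover $\mathbb H^2/\langle z\mapsto z+1\rangle$. The first case is impossible, since two geodesics in $\mathbb H^2$ cross at most once.

In the second case, let $A$ and $B$ be complete geodesics in the upper half-plane extending lifts of the two arcs from this cover. They are semicircles, because leaves do not run out to punctures. The three crossings force $A$ to cross three of the translates $B+k$, $k\in\mathbb Z$. Since leaves are simple, these translates are disjoint. They have equal radii, so they span disjoint open intervals of $\mathbb R$. But $A$ crosses a translate only if it has an endpoint in the corresponding interval, and $A$ has only two endpoints. ∎

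For curves $a,b$, let $G(a,b)$ consist of $a$, $b$, and the rims of all clasps $\alpha\cup\beta$ with $\alpha\subset a$ and $\beta\subset b$. If $d(a,b)\le1$, then $G(a,b)=\{a,b\}$. Put $h=49$.

**Lemma 2.** *For all curves $a,b,e$, every $r\in G(a,b)$ is within distance $h$ of $G(a,e)\cup G(e,b)$.*

*Proof.* We may assume that $e\ne a,b$ and that $r$ is a rim of a clasp $X=\alpha\cup\beta$ with $\alpha\subset a$, $\beta\subset b$. Shorten the arcs slightly so that $e$ misses their endpoints. If $e$ crosses each arc at most twice, then $i(r,e)\le8$, so $d(r,e)\le h$.

Otherwise, follow $e$ from a point outside $X$. Stop just after it has first crossed one of the two arcs three times, say $\alpha$. This gives an arc $\gamma\subset e$ such that $X'=\alpha\cup\gamma$ is a clasp and $|\gamma\cap X|\le6$.

The boundary of a thin regular neighbourhood $N$ of $X$ misses $\alpha$ and meets $\gamma$ transversally in at most $12$ points. So the boundary of a much thinner neighbourhood of $X'$ meets $\partial N$ in at most $24$ points. By Lemma 1, $X'$ has a rim $r'\in G(a,e)$. Then $i(r,r')\le24$, so $d(r,r')\le h$. ∎

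**Proof of the three-crossing estimate.** Let $a=x_0,\dots,x_n=b$ be a geodesic in $\mathcal C$. For $i\le j$, write $P_{ij}=\{x_i,\dots,x_j\}$ and $G_{ij}=G(x_i,x_j)$. Repeated bisection and Lemma 2 give
$$d(r,P_{ij})\le kh\qquad\text{if } r\in G_{ij}\text{ and } j-i\le 2^k. \tag{2}$$
So $d(r,P_{ij})$ has a maximum $t$ over all $i\le j$ and $r\in G_{ij}$. Choose $i,j,r$ attaining it, and choose $x_s\in P_{ij}$ with $d(r,x_s)=t$. Set
$$R=2t+2h+1,\qquad i'=\max(i,s-R),\qquad j'=\min(j,s+R).$$

Apply Lemma 2 at most twice. It gives a curve $r'$ with $d(r,r')\le2h$ that lies in $G_{i'j'}$, or in $G_{ii'}$ with $i<i'$, or in $G_{j'j}$ with $j'<j$. In the last two cases, $r'$ is within $t$ of some $x_q$ with $|q-s|\ge R$. Then
$$R\le d(x_s,x_q)\le t+2h+t<R,$$
which is absurd. Hence $r'\in G_{i'j'}$. Since $j'-i'\le 2R$, (2) gives
$$t\le 2h+h\lceil\log_2(4t+4h+2)\rceil .$$
This bounds $t$ by an absolute constant $t_0$.

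Now shorten the given arcs $\alpha,\beta$ to a clasp. It has a rim, which lies in $G(a,b)$ and is within distance $1$ of $c$. Therefore
$$(a,b)_c\le d(c,P_{0n})\le t_0+1=:D. \qquad ∎$$

## 4. Limits of curves

**Lemma 3.** *Let $\lambda\in\mathcal B$, and let $\mu_n,\nu_n$ be laminations.*

(a) *Suppose that complete geodesics $e_n$ have unit tangent vectors converging to a vector $v$ tangent to $\lambda$. If $\mu_n$ does not cross $e_n$ for any $n$, then $\mu_n\rightsquigarrow\lambda$.*

(b) *If $\nu_n\rightsquigarrow\lambda$ and $\mu_n$ does not cross $\nu_n$ for any $n$, then $\mu_n\rightsquigarrow\lambda$.*

(c) *If curves $c_n$ satisfy $c_n\rightsquigarrow\lambda$, then $d(p,c_n)\to\infty$.*

*Proof.* (a) Let $\mu$ be the Hausdorff limit of a subsequence of $(\mu_n)$. If $\mu$ crossed $\lambda$, it would cross the leaf through $v$, by (F2). By (F1), $\mu_n$ would then cross $e_n$ for some large $n$. So $\mu$ does not cross $\lambda$, and $\mu\supset\lambda$ by (F3).

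(b) By (F1), we can apply (a) with $e_n$ a leaf of $\nu_n$.

(c) Otherwise, pass to a subsequence along which $d(p,c_n)$ is a constant $k$. Join each $c_n$ to $p$ by a path of length $k$. Applying (b) $k$ times gives $p\rightsquigarrow\lambda$ for the constant sequence $p$. So $p\supset\lambda$, which is absurd. ∎

Each of the next three propositions applies the three-crossing estimate once.

**Proposition 4.** *Let $\lambda\in\mathcal B$. There is a sequence of curves $c_k\rightsquigarrow\lambda$, and every sequence of curves $a_n\rightsquigarrow\lambda$ is admissible.*

*Proof.* Orient $p$ and choose $x\in p\cap\lambda$. Let $v$ be the unit vector at $x$ that is tangent to $\lambda$ and points to the right of $p$. By (F2), there are clasps $X_k=\alpha_k\cup\beta_k$ in which $\beta_k$ lies in a leaf of $\lambda$ and the arcs $\alpha_k\subset p$ shrink to $x$. Let $c_k$ be a rim of $X_k$.

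*Step 1: $c_k\rightsquigarrow\lambda$.* Two of the three crossings of $\beta_k$ with $\alpha_k$ have the same direction. Orient the part of $\beta_k$ between them so that its initial and final unit tangent vectors $u_k,w_k$ both point to the right of $p$. Then $u_k,w_k\to v$. The length $T_k$ of this part is at least the width $\varepsilon>0$ of an embedded collar of $p$. Close it up along $\alpha_k$ to obtain a loop in $X_k$, which need not be simple.

For large $k$, this loop is homotopic to a closed geodesic $e_k$, and the $e_k$ have tangent vectors converging to $v$. This is the usual closing lemma, and we include its proof.

Identify the unit tangent bundle of the upper half-plane with $\mathrm{PSL}_2(\mathbb R)$, so that the identity is the upward vector at $i$ and is a lift of $v$. The geodesic flow is right multiplication by $A_T:z\mapsto e^Tz$. Take lifts $\tilde u_k,\tilde w_k$ converging to the identity. The loop corresponds to the deck transformation
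$$g_k=\tilde u_k\,A_{T_k}\,\tilde w_k^{-1}.$$
Fix $M>1$, and consider the intervals $I=\{|y|\ge M\}\cup\{\infty\}$ and $J=\{|y|\le1/M\}$ in the circle $\mathbb R\cup\{\infty\}$. Since $T_k\ge\varepsilon$, for large $k$ the map $g_k$ sends $I$ into its interior, and $g_k^{-1}$ sends $J$ into its interior. So $g_k$ is hyperbolic, with one fixed point in each interval. As $M$ is arbitrary, the axes of the $g_k$ converge to the imaginary axis. They project to the required geodesics $e_k$.

Since $c_k$ can be isotoped off $X_k$, it does not cross $e_k$. Lemma 3(a) gives $c_k\rightsquigarrow\lambda$, and Lemma 3(c) gives $d(p,c_k)\to\infty$.

*Step 2: admissibility.* Let $a_n\rightsquigarrow\lambda$. Fix $k$, and fix an isotopic copy of $c_k$ disjoint from $X_k$. By (F1), for large $n$ the curve $a_n$ has a subarc close to $\beta_k$. This subarc crosses $\alpha_k$ three times and misses the copy of $c_k$. The estimate gives $(p,a_n)_{c_k}\le D$, that is,
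$$d(p,a_n)\ge d(p,c_k)+d(c_k,a_n)-2D .$$
Add these inequalities for two large indices $j,n$, and use $d(a_j,a_n)\le d(a_j,c_k)+d(c_k,a_n)$. The result is
$$(a_j,a_n)_p\ge d(p,c_k)-2D .$$
Since $d(p,c_k)\to\infty$, the sequence $(a_n)$ is admissible. ∎

**Proposition 5.** *Let $\lambda,\mu\in\mathcal B$ be distinct. If curves satisfy $a_n\rightsquigarrow\lambda$ and $b_n\rightsquigarrow\mu$, then $(a_n,b_n)_p$ is bounded.*

*Proof.* By (F3) and minimality, $\lambda$ crosses $\mu$. By (F2), there is a clasp $\alpha\cup\beta$ with $\alpha\subset\lambda$ and $\beta\subset\mu$. Let $c$ be a rim, and fix an isotopic copy of $c$ disjoint from the clasp. By (F1), for large $n$ the curves $a_n,b_n$ have subarcs close to $\alpha,\beta$. These cross three times and miss the copy of $c$. So $(a_n,b_n)_c\le D$, and $(a_n,b_n)_p\le D+d(p,c)$. ∎

**Proposition 6.** *Every admissible sequence $(a_n)$ has a subsequence with $a_{n_k}\rightsquigarrow\nu$ for some $\nu\in\mathcal B$.*

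*Proof.* Pass to a Hausdorff convergent subsequence, and let $\nu$ be a minimal sublamination of its limit. Then $a_n\rightsquigarrow\nu$. We show that $\nu$ crosses every curve.

Suppose that a curve $c$ does not cross $\nu$. Then $c$ is disjoint from $\nu$ or equal to it. In either case $c$ has an isotopic copy $c'$ disjoint from $\nu$. By admissibility, there is $j$ such that
$$(a_j,a_n)_c>\max(D,2)\qquad\text{for all } n\ge j. \tag{3}$$
Taking $n=j$ gives $d(a_j,c)\ge3$, so $a_j$ crosses $\nu$ by (F4). Choose a subarc $\alpha\subset a_j$ that crosses $\nu$ and is short enough to miss $c'$. By (F2), some segment $\beta$ of $\nu$ crosses $\alpha$ three times. If $\nu$ is a curve, $\beta$ may run around it several times.

By (F1), for large $n$ the curve $a_n$ has a segment $\beta_n$ close to $\beta$ that crosses $\alpha$ three times and misses $c'$. Since $d(c,a_n)\to\infty$, the hyperbolic length of $a_n$ tends to infinity. So $\beta_n$, whose length is bounded, is embedded for large $n$. The estimate applied to $\alpha$ and $\beta_n$ gives $(a_j,a_n)_c\le D$, contradicting (3). ∎

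## 5. Proof of the theorem

**The bijection.** For $\lambda\in\mathcal B$, let $\Lambda(\lambda)$ be the class of any sequence of curves $a_n\rightsquigarrow\lambda$. By Proposition 4, such sequences exist and are admissible. Any two are equivalent, because Proposition 4 also applies to the sequence obtained by interleaving them. So $\Lambda$ is well defined.

The map $\Lambda$ is injective by Proposition 5. It is surjective by Proposition 6, since an admissible sequence is equivalent to each of its subsequences.

**Part 2.** One direction is Proposition 4 together with the definition of $\Lambda$. For the other, let $(a_n)$ be admissible and represent $\Lambda(\lambda)$. Let $\mu$ be the Hausdorff limit of a subsequence. By Proposition 6, a further subsequence satisfies $a_{n_k}\rightsquigarrow\nu$ for some $\nu\in\mathcal B$. Then $\nu\subset\mu$ and $\Lambda(\nu)=\Lambda(\lambda)$. So $\lambda=\nu\subset\mu$. Hence $a_n\rightsquigarrow\lambda$.

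**Part 1.** Extended mapping classes preserve the relation $\rightsquigarrow$, so $\Lambda$ is equivariant.

Let $\lambda_n,\lambda\in\mathcal B$. For each $n$, take a sequence of curves representing $\Lambda(\lambda_n)$ and pass to a Hausdorff convergent subsequence. By part 2, its limit $\mu_n$ contains $\lambda_n$. Choose a term $c_n$ of this subsequence that is within Hausdorff distance $1/n$ of $\mu_n$ and satisfies $(c_n,\Lambda(\lambda_n))_p\ge n$. Then
$$
\begin{aligned}
\lambda_n\rightsquigarrow\lambda
&\iff \mu_n\rightsquigarrow\lambda &&\text{by Lemma 3(b)}\\
&\iff c_n\rightsquigarrow\lambda &&\text{as the accumulation points agree}\\
&\iff (c_n,\Lambda(\lambda))_p\to\infty &&\text{by part 2}\\
&\iff \Lambda(\lambda_n)\to\Lambda(\lambda) &&\text{by inequality (1).}
\end{aligned}
$$
The closed subsets of $\mathcal B$ are by definition those closed under $\rightsquigarrow$. The closed subsets of the metrizable space $\partial\mathcal C$ are those closed under limits of sequences. Hence $\Lambda$ is a homeomorphism. ∎
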